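\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\D}{\nabla}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Riem}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Wo}{\mathring{W}}
\renewcommand{\div}{\mathrm{div}}

\begin{document}

\title[The stability of the Ricci-flat cone over $\CC P^2$]{A short proof that the Ricci-flat cone over $\CC P^2$ is stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hall, Haslhofer and Siepmann that the Ricci-flat cone over $\CC P^2$ is stable. The proof consists of one divergence identity, the Hardy inequality, and a pointwise computation with $4\times4$ matrices. It needs no spectral information about $\CC P^2$, no expansion into eigentensors, and no gauge condition. The same identity yields a pointwise stability criterion for Ricci-flat cones of any dimension.
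\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove the stability of the Ricci-flat cone over $\CC P^2$ by a direct and elementary argument. Following \cite{HHS}, a Ricci-flat cone $(M,g)=(\RR_+\times\Sigma,\,dr^2+r^2\gamma)$ over a closed manifold $\Sigma$ is said to be \emph{stable} if
\begin{equation}\label{stab}
\int_M 2\Riem(h,h)\leq\int_M\abs{\D h}^2,\qquad \Riem(h,h)=R_{ijkl}h_{ik}h_{jl},
\end{equation}
whenever $h$ is a smooth, compactly supported symmetric 2-tensor with $\D_ih_{ij}=0$. We write $n=\dim M$ throughout.

\subsection{Motivation and earlier proofs}
By analogy with minimal hypersurfaces, one might expect stable Ricci-flat cones of low dimension to be flat. Hall, Haslhofer and Siepmann \cite{HHS} showed that this fails as early as it can, namely for the five-dimensional cone over $\CC P^2$. Their proof expands \eqref{stab} in the radial, mixed and tangential components of $h$. It treats the tangential component with Warner's computation of the spectrum of $\CC P^2$ \cite{Wa}, and it absorbs the coupling terms using the equation $\D_ih_{ij}=0$ and a chain of estimates with three adjustable parameters.

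Kr\"oncke \cite{Kr2} later proved that a Ricci-flat cone is stable precisely when the Einstein operator on transverse-traceless tensors of $\Sigma$ is bounded below by $-(n-2)^2/4$. For $\CC P^2$ this bound follows from \cite{Wa}, or from Koiso's Bochner formula \cite{Ko}. The work in this approach lies in the reduction to transverse-traceless tensors. Kr\"oncke splits $h$ into seven families built from eigenfunctions, eigenforms and eigentensors of $\Sigma$, and estimates the resulting blocks. Kr\"oncke and Szab\'o \cite[Sec.~3.5]{KS} found a cleaner proof of the criterion, as a consequence of their determination of all indicial roots of the Lichnerowicz Laplacian on the cone. The proof below uses none of these results.

\subsection{Heuristics about proving stability}
On the cone over $\CC P^2$, the integrand $2\Riem(h,h)$ can be as large as $4\abs{h}^2/r^2$. By the Hardy inequality, the radial derivative of $h$ pays for $\frac94\abs{h}^2/r^2$. If $h(\partial_r,\cdot)=0$, the bending of the level sets of $r$ contributes another $2\abs{h}^2/r^2$ to $\abs{\D h}^2$, and $\frac94+2>4$. The difficulty is that this last contribution can be cancelled by derivatives of $h(\partial_r,\cdot)$.

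To get around this, we differentiate the vector field
\begin{equation}\label{Y}
Y_i=R_{ijkl}\,h_{jl}\,h_{km}X_m,\qquad X=r\partial_r.
\end{equation}
A derivative falling on the curvature gives zero, and one falling on $X$ gives exactly $\Riem(h,h)$. So $\int\Riem(h,h)$ equals an integral that is linear in $\D h$, and only derivatives tangent to $\Sigma$ occur in it. The radial derivative therefore remains available for the Hardy inequality.

Several ingredients are borrowed. The Hardy inequality plays the same role in \cite{HHS,Kr2,KS}, and contracting with a dilation field is the classical device of Rellich and Pohozaev. For closed Einstein manifolds, deducing stability from an integration by parts and a pointwise curvature bound goes back to Koiso \cite{Ko}; see \cite{GHP,Kr1} for versions involving the Weyl tensor. We have not seen the vector field \eqref{Y} used for this purpose before.

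\subsection{The results}
We prove:

\begin{theorem}[Hall--Haslhofer--Siepmann \cite{HHS}]\label{thm1}
On the Ricci-flat cone over $\CC P^2$, inequality \eqref{stab} holds for every compactly supported symmetric 2-tensor $h$. Hence this cone is stable, and the least dimension of a stable non-flat Ricci-flat cone is five.
\end{theorem}

That the condition $\D_ih_{ij}=0$ can be dropped is also known from \cite{Kr2,KS}. Our argument gives the following general criterion, in which $W$ is the Weyl tensor of $(\Sigma,\gamma)$ and
\begin{equation}\label{contr}
(\Wo C)_{ik}=W_{ijkl}C_{jl},\qquad (W_B)_{ijl}=W_{ijkl}B_k.
\end{equation}

\begin{theorem}\label{thm2}
A Ricci-flat cone of dimension $n\geq3$ is stable if
\[
\abs{\Wo C}^2\leq\tfrac12(n-2)^2\abs{C}^2\qquad\text{and}\qquad\abs{W_B}^2\leq\tfrac23(n-2)^2\abs{B}^2
\]
for all symmetric 2-tensors $C$ and all vectors $B$, at every point of $\Sigma$.
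\end{theorem}

Unlike Kr\"oncke's spectral criterion, this is only a sufficient condition, but it can be checked by linear algebra.

Section \ref{secbasic} fixes the notation and recalls the standard facts that we need. Section \ref{secgen} contains the divergence identity and the proof of Theorem \ref{thm2}. In Section \ref{seccp} we insert the curvature of $\CC P^2$ and obtain Theorem \ref{thm1}.

\section{Basic facts about cones and their curvature}\label{secbasic}

All components refer to orthonormal frames, repeated indices are summed, and the squared norm of a tensor is the sum of the squares of all its components. The sign of the curvature tensor is such that the unit sphere has $R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$.

On the cone we use frames $e_0,\ldots,e_{n-1}$, where $e_0=\nu=\partial_r$ and $re_1,\ldots,re_{n-1}$ is an orthonormal frame of $(\Sigma,\gamma)$. The components of the curvature of $g$ that carry an index $0$ vanish, and the others are
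\begin{equation}\label{curv}
R_{ijkl}=r^{-2}W_{ijkl},\qquad W_{ijkl}=R^\gamma_{ijkl}-\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}.
\end{equation}
Ricci-flatness of $g$ means $\Rc_\gamma=(n-2)\gamma$, and then $W$ is the Weyl tensor of $\gamma$. We extend tensors on $\Sigma$ by zero in the direction $e_0$. The field $X=r\nu$ and the curvature tensor satisfy
\begin{equation}\label{two}
\D_iX_m=\delta_{im},\qquad \D_iR_{ijkl}=0.
\end{equation}
The second equation is the contracted second Bianchi identity for a Ricci-flat metric.

Given a symmetric 2-tensor $h$, we put $A=h_{00}$, $B_k=h_{0k}$ and $C_{jl}=h_{jl}$ for $j,k,l\geq1$, so that
\begin{equation}\label{norm}
\abs{h}^2=A^2+2\abs{B}^2+\abs{C}^2.
\end{equation}
We also split $\abs{\D h}^2=\abs{\D_0h}^2+\abs{\D'h}^2$, where $\D'h$ consists of the components $\D_ih_{jl}$ with $i\geq1$. For compactly supported $h$ and $a=\frac{n-2}{2}$, the Hardy inequality states that
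\begin{equation}\label{hardy}
\int_M\abs{\D_0h}^2\geq a^2\int_M\frac{\abs{h}^2}{r^2}.
\end{equation}
It follows by integrating the identity
\[
\abs{\D_0h}^2-a^2r^{-2}\abs{h}^2=\abs{\D_0h+ar^{-1}h}^2-a\,\div\big(r^{-2}\abs{h}^2X\big).
\]

\section{An estimate for general Ricci-flat cones}\label{secgen}

By \eqref{norm}, Theorem \ref{thm2} is an immediate consequence of the following estimate.

\begin{theorem}\label{thmest}
On a Ricci-flat cone of dimension $n\geq3$, every compactly supported symmetric 2-tensor $h$ satisfies
\begin{equation}\label{est}
\int_M\Big(\abs{\D h}^2-2\Riem(h,h)\Big)\geq\int_M\frac1{r^2}\Big(\tfrac{(n-2)^2}{4}\abs{h}^2-\tfrac34\abs{W_B}^2-\tfrac12\abs{\Wo C}^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
Abbreviate $U=W_B$ and $V=\Wo C$. By \eqref{two}, the divergence of the vector field \eqref{Y} is
\begin{align*}
\D_iY_i&=R_{ijkl}h_{jl}h_{ki}+R_{ijkl}h_{km}X_m\D_ih_{jl}+R_{ijkl}h_{jl}X_m\D_ih_{km}\\
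&=\Riem(h,h)+r^{-1}\big(U_{ijl}+V_{ij}\nu_l\big)\D_ih_{jl}.
\end{align*}
Since $h$ is symmetric, we may replace the bracket by its symmetrization
\[
T_{ijl}=\tfrac12\big(U_{ijl}+U_{ilj}\big)+\tfrac12V_{ij}\nu_l+\tfrac12V_{il}\nu_j .
\]
The tensors $U$ and $V$ vanish whenever one of their indices is $0$. Thus $T_{0jl}=0$, and integrating $\D_iY_i$ gives
\begin{equation}\label{key}
\int_M2\Riem(h,h)=-\int_M\frac2r\langle T,\D'h\rangle\leq\int_M\Big(\abs{\D'h}^2+\frac{\abs{T}^2}{r^2}\Big).
\end{equation}

For the same reason, the three summands of $T$ are mutually orthogonal. To find the norm of the first one, note that $U_{ijl}=-U_{jil}$ and that, by the first Bianchi identity, $U_{ijl}=U_{ilj}-U_{jli}$. Contracting the latter equation with $U_{ijl}$ yields
\[
\abs{U}^2=U_{ijl}U_{ilj}+U_{jil}U_{jli}=2U_{ijl}U_{ilj}.
\]
Consequently,
\[
\abs{T}^2=\tfrac12\big(\abs{U}^2+U_{ijl}U_{ilj}\big)+\tfrac12\abs{V}^2=\tfrac34\abs{U}^2+\tfrac12\abs{V}^2.
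\]
Inserting this into \eqref{key} and adding the Hardy inequality \eqref{hardy}, we arrive at \eqref{est}.
\end{proof}

\section{The cone over $\CC P^2$}\label{seccp}

Now let $\gamma$ be the Fubini--Study metric on $\CC P^2$ with $\Rc_\gamma=3\gamma$. It has constant holomorphic sectional curvature $2$, so its curvature tensor is given by the classical formula \cite[Ch.~IX, Sec.~7]{KN}
\begin{equation}\label{FS}
R^\gamma_{ijkl}=\tfrac12\big(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+I_{ik}I_{jl}-I_{il}I_{jk}+2I_{ij}I_{kl}\big),
\end{equation}
where $I$ is the K\"ahler form. This is all that we need to know about $\CC P^2$.

\begin{lemma}\label{lem}
On $(\CC P^2,\gamma)$ we have $\abs{\Wo C}\leq2\abs{C}$ and $\abs{W_B}^2=6\abs{B}^2$.
\end{lemma}

\begin{proof}
At a given point, choose an orthonormal coframe with $I=e^{12}+e^{34}$, where $e^{ij}=e^i\wedge e^j$, and put $J=e^{13}-e^{24}$ and $K=e^{14}+e^{23}$. Viewed as skew-symmetric $4\times4$ matrices, $I$, $J$ and $K$ are orthogonal matrices, they are mutually perpendicular, and each has squared norm $4$. Moreover,
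\[
\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}-I_{ik}I_{jl}+I_{il}I_{jk}=J_{ij}J_{kl}+K_{ij}K_{kl}.
\]
Indeed, for a 2-form $\alpha$, contracting with $\frac12\alpha_{kl}$ turns the left side into $\alpha-I\alpha I^T$. This equals $2\alpha$ on the span of $J$ and $K$, and it vanishes on the orthogonal complement, which is spanned by $e^{12}$, $e^{34}$, $e^{13}+e^{24}$ and $e^{14}-e^{23}$. The right side acts in the same way. So \eqref{curv} and \eqref{FS} give the familiar expression
\[
W=I\otimes I-\tfrac12J\otimes J-\tfrac12K\otimes K.
\]
From this we read off
\begin{align*}
\Wo C&=ICI^T-\tfrac12JCJ^T-\tfrac12KCK^T,\\
W_B&=I\otimes I^TB-\tfrac12J\otimes J^TB-\tfrac12K\otimes K^TB.
\end{align*}
The triangle inequality shows that $\abs{\Wo C}\leq(1+\frac12+\frac12)\abs{C}$. The three terms of $W_B$ are perpendicular, so $\abs{W_B}^2=4(1+\frac14+\frac14)\abs{B}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
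We apply Theorem \ref{thmest} with $n=5$. By \eqref{norm} and Lemma \ref{lem},
\begin{align*}
\int_M\Big(\abs{\D h}^2-2\Riem(h,h)\Big)
&\geq\int_M\frac1{r^2}\Big(\tfrac94\big(A^2+2\abs{B}^2+\abs{C}^2\big)-\tfrac92\abs{B}^2-2\abs{C}^2\Big)\\
&=\int_M\frac{9A^2+\abs{C}^2}{4r^2}\;\geq\;0
\end{align*}
for every compactly supported symmetric 2-tensor $h$. This is \eqref{stab}.

The cone is not flat, since $W\neq0$. On the other hand, a Ricci-flat cone with $n\leq4$ has an Einstein link of dimension at most three. Such a link has constant curvature, so $W=0$ and the cone is flat by \eqref{curv}.
\end{proof}

As in \cite{HHS}, our test tensors vanish near the tip. The inequality extends to all smooth $h$ with $\int_M(\abs{\D h}^2+r^{-2}\abs{h}^2)<\infty$. To see this, apply it to $\chi(r)h$, where $\chi$ is a cutoff function equal to $1$ on $[\varepsilon,1/\varepsilon]$ with $r\abs{\chi'}$ bounded independently of $\varepsilon$, and let $\varepsilon\to0$ using dominated convergence.

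\end{document}
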